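\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ctimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Lifts of weakly ramified covers of curves\\ by $2\times 2$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
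\maketitle

\begin{quote}
\noindent
{\bf Abstract.} Cornelissen and M\'ezard proved that the versal deformation ring
of a weakly ramified action on a curve in characteristic $p$ is either killed by
$p$ or a relative complete intersection over the Witt vectors, according to the
ramification groups that occur. We give a short proof. We show directly that
every local lift is conjugate to a lift by homographies, and conclude with the
Cayley--Hamilton theorem. No deformation ring needs to be known in advance.

\medskip
\noindent
{\bf R\'esum\'e.} Nous donnons une preuve courte du th\'eor\`eme de Cornelissen
et M\'ezard sur les d\'eformations des actions faiblement ramifi\'ees. Un argument
direct ram\`ene les rel\`evements locaux \`a des homographies, et le th\'eor\`eme
de Cayley--Hamilton permet de conclure.
\end{quote}

\section{Introduction}

Fix a perfect field $k$ of characteristic $p>0$, with ring of Witt vectors $W$.
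Suppose that a finite group $G$ acts faithfully on a smooth, projective,
geometrically connected curve $X$ over $k$. The lifts of the pair $(X,G)$ to
artinian local $W$-algebras with residue field $k$ are governed by a versal
deformation ring $R(X,G)$. Wild ramification can prevent this ring from having
characteristic zero.

\medskip
\noindent
{\bf Example.} Let $p$ be odd and $k\supset\F_{p^2}$, and let $G=\F_{p^2}$ act on
$\PP^1$ by translations. This action does not lift to characteristic zero, where
$\PGL_2$ of a field contains no copy of $(\Z/p\Z)^2$.

\medskip
\noindent
Such an argument does not tell us whether the action lifts to some ring of
characteristic $p^2$. Cornelissen and M\'ezard settled this finer question for
the following class of actions. If $Q$ is a geometric point of $X$ with
uniformizer $y$, its \emph{ramification group} $G_Q$ is its stabilizer, and
\[
G_{Q,i}=\{\sigma\in G_Q:\ \sigma y\equiv y \bmod y^{i+1}\}.
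\]
The action is \emph{weakly ramified} if $G_{Q,2}=1$ for all $Q$. This holds in
the example, and for every action on an ordinary curve \cite{Na}. Call a group
\emph{exceptional} if it is isomorphic to one of the following:
\begin{itemize}
\item[i.] $\Z/p\Z$;
\item[ii.] the dihedral group $D_p$ of order $2p$, where $D_2=(\Z/2\Z)^2$;
\item[iii.] $A_4$, if $p=2$.
\end{itemize}

\begin{theorem}[{\cite[Th\'eor\`eme 1.2]{CM}}]\label{main}
Suppose that the action of $G$ on $X$ is weakly ramified.
\begin{itemize}
\item[\textup{a.}] If some ramification group of order divisible by $p$ is not
exceptional, then $p=0$ in $R(X,G)$.
\item[\textup{b.}] Otherwise $R(X,G)$ is a relative complete intersection over
$W$: it is flat over $W$, and $R(X,G)/p$ is a complete intersection.
\end{itemize}
In particular, the characteristic of $R(X,G)$ is $p$ or $0$.
\end{theorem}

The proof in \cite{CM} starts from two earlier computations: the versal
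deformation of $\Z/p\Z$, due to Bertin and M\'ezard \cite{BM}, and the
equicharacteristic versal deformations, due to Cornelissen and Kato \cite{CK1}. It
proceeds case by case, using truncated power series and Chebyshev polynomials.
Byszewski and Cornelissen \cite{BC} pointed out that it also uses the universality
of the first of these deformations, which they proved. Byszewski
\cite[Proposition 2.10]{By} then derived the case of local groups with a Sylow
subgroup of odd order $p$ from the case of $\Z/p\Z$. See \cite[\S7]{Ob} for a
survey.

At the end of these computations, all local lifts turn out to be conjugate to
lifts by homographies, and \cite[Remarque 2.2]{CM} records the lack of a direct
proof of this fact in mixed characteristic. We prove it first, by a short cocycle
argument. Part~a then comes down to one polynomial identity when $p$ is odd, and
to a sign when $p=2$. Part~b comes down to writing a single equation. We keep the
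local-global principle of \cite{BM}, but use none of the computations just
mentioned.

Section~2 reduces the theorem to a local statement, which is proved in Section~3.
Section~4 contains a corollary and some remarks.

\section{From global to local}

Let $\widehat{\CC}$ be the category of complete noetherian local $W$-algebras $A$
with residue field $A/\m_A=k$, and $\CC$ the subcategory of artinian ones. Write
$R\sim R'$ if $R[[t_1,\dots,t_i]]\simeq R'[[t_1,\dots,t_j]]$ for some $i,j$. Being
killed by $p$ and being a relative complete intersection are both invariant
under~$\sim$. We use the following general fact \cite[Tag 06T5]{St}:
\begin{quote}
(V) If a deformation functor $D$ on $\CC$ has versal ring $R$, and
$\Hom(S,-)\to D$ is a smooth morphism with $S$ in $\widehat{\CC}$, then $S$ is a
power series ring over $R$. In particular $S\sim R$.
\end{quote}

A standard argument allows us to extend $k$. Embed $X$ in $\PP^N$ by a complete
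linear system of large degree. Smooth curves in $\PP^N$ endowed with an action of
$G$ are parametrized by a scheme locally of finite type over $W$. Its completed
local ring at $(X,G)$ satisfies the hypothesis of (V), because the line bundle and
its sections lift without obstruction. The same holds after base change to
$W(\bar k)$, so $R(X_{\bar k},G)\sim R(X,G)\ctimes_W W(\bar k)$. The last ring is
faithfully flat over $R(X,G)$, with closed fibre the field $\bar k$, so both
conclusions of Theorem~\ref{main} descend. \emph{From now on $k$ is algebraically
closed.}

For a finite group $G\subset\Aut_k k[[y]]$ and $A$ in $\CC$, let $D_G(A)$ be the
set of lifts $G\to\Aut_A A[[y]]$, up to conjugation by automorphisms that are
trivial modulo $\m_A$. Let $R_G$ be the versal ring of $D_G$. It equals $W$ when
$p\nmid|G|$. The local-global principle \cite[Corollaire 3.3.5]{BM} states that
\begin{equation}\label{lg}
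R(X,G)\sim R_{G_{Q_1}}\ctimes_W\cdots\ctimes_W R_{G_{Q_r}},
\end{equation}
where $Q_1,\dots,Q_r$ represent the orbits of wildly ramified points. Put
\[
\psi(T)=\sum_{j=0}^{(p-1)/2}\binom{p}{2j+1}T^j\quad\text{if }p\geq3,
\qquad\qquad \psi(T)=T\quad\text{if }p=2 .
\]

\begin{theorem}\label{local}
Let $G\subset\Aut_k k[[y]]$ be a finite group of order divisible by $p$, with
$G_2=1$.
\begin{itemize}
\item[\textup{a.}] If $G$ is not exceptional, then $p=0$ in $R_G$.
\item[\textup{b.}] If $G$ is exceptional, then $R_G\sim W[[T]]/(\psi(T))$.
\end{itemize}
\end{theorem}

This implies Theorem~\ref{main}. Part~a is immediate from \eqref{lg}. In case~b we
get
\[
R(X,G)\sim W[[T_1,\dots,T_r]]/(\psi(T_1),\dots,\psi(T_r)).
\]
Since $\psi$ is monic and congruent modulo $p$ to a positive power of $T$, the
ring on the right is free over $W$ and is a complete intersection modulo $p$.

\section{Local study}

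In this section $G$ is as in Theorem~\ref{local}. Put $\OO=k[[y]]$ and $\m=y\OO$.
The group $P=G_1$ is the Sylow $p$-subgroup of $G$ \cite[IV, \S2]{Se}.

\subsection{The action of $G$ in characteristic $p$}

The next two lemmas are known: see \cite[Theorem 1.1]{Ko} for the first and
\cite{CK1,CK2} for the second. We include their short proofs. The twist of a
$k[G]$-module $M$ by a character $\chi:G\to k^\times$ is written $M(\chi)$.

\begin{lemma}\label{vanish}
For every character $\chi$ we have $H^1(G,\m(\chi))=0$.
\end{lemma}

\begin{proof}
Restriction to $P$ is injective on cohomology and $\chi|_P=1$, so it suffices to
show that $H^1(P,\m)=0$. Let $q=|P|$, and let $\mathfrak n=\m^P$ be the maximal
ideal of $\OO^P$. As $G_2=1$, the different of $\OO/\OO^P$ is
$\mathfrak d=\m^{2q-2}$ \cite[IV, \S1, Prop.~4]{Se}. The ideal
$\Tr(\m)\subset\mathfrak n$ is not contained in $\mathfrak n^2$, since that would
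give $\m\subset\mathfrak n^2\mathfrak d^{-1}=\m^2$. Hence $\Tr(\m)=\m^P$, that is,
$\widehat H^0(P,\m)=0$. For a $p$-group $P$, an $\F_p[P]$-module with one
vanishing Tate cohomology group is free \cite[IX, Th.~5]{Se}. So $H^1(P,\m)=0$.
\end{proof}

\begin{lemma}\label{affine}
The uniformizer $y$ can be chosen so that $G$ acts on $x=1/y$ by affine
transformations.
\end{lemma}

\begin{proof}
Start with any $y$, and define a character $\chi$ by the condition that
$\chi(\sigma)\sigma(1/y)-1/y\in\OO$. This expression is a cocycle with values in
$\OO(\chi)=k(\chi)\oplus\m(\chi)$. By Lemma~\ref{vanish}, its second component is
$\chi(\sigma)\sigma f-f$ for some $f\in\m$. Then $x=1/y-f$ has a simple pole, and
$\chi(\sigma)\sigma x-x\in k$ for all $\sigma$.
\end{proof}

From now on we view an automorphism of $A[[y]]$ as a transformation
$y\mapsto f(y)$ of the formal disc, acting on functions by composition with
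$f^{-1}$. Thus $G$ is a finite group of affine maps of the $x$-line. Its
translations are the maps $\tau_u:x\mapsto x+u$ with $u$ in a finite subgroup
$V\neq0$ of $k$. Its multipliers form a cyclic group
$\langle\zeta\rangle\subset k^\times$, say of order $n$. After an affine change of
$x$ we have $1\in V$ and
\[
G=\{x\mapsto\zeta^ix+u:\ i\in\Z,\ u\in V\}\subset\PGL_2(k).
\]
Since $\zeta V=V$, the integer $n$ divides $|V|-1$. Therefore
\begin{equation}\label{list}
G\text{ is exceptional}\iff
(V=\F_p\text{ and }n\leq2)\ \text{ or }\ (p=2\text{ and }|V|=4).
\end{equation}

\subsection{Lifts by homographies}

Let $L(A)$ be the set of homomorphisms $G\to\PGL_2(A)$ that lift the inclusion
$G\subset\PGL_2(k)$. We do not divide by conjugation, so $L=\Hom(S,-)$, where $S$
is the completed local ring of the $W$-scheme $\Hom(G,\PGL_2)$ at this inclusion.

For $A$ in $\CC$, let $H(A)\subset\PGL_2(A)$ be the group of classes of matrices
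$\smat abcd$ with $c\in\m_A$. The homography $x\mapsto(ax+b)/(cx+d)$ reads
$y\mapsto(c+dy)/(a+by)$, and this embeds $H(A)$ in $\Gamma(A)=\Aut_AA[[y]]$. Every
element of $L(A)$ takes its values in $H(A)$, so we obtain a morphism $L\to D_G$.

\begin{proposition}\label{smooth}
The morphism $L\to D_G$ is smooth. Hence $R_G\sim S$.
\end{proposition}

\begin{proof}
Let $A$ be in $\CC$, and let $0\neq\eps\in\m_A$ satisfy $\eps\m_A=0$. The maps
$\Gamma(A)\to\Gamma(A/\eps)$ and $H(A)\to H(A/\eps)$ are surjective. So it
suffices to show that a lift $\rho:G\to\Gamma(A)$ which is homographic modulo
$\eps$ can be conjugated into $H(A)$ by an automorphism that is trivial
modulo~$\eps$.

The automorphisms that are trivial modulo $\eps$ are the maps
\[
[\theta]:y\mapsto y+\eps f(y),\qquad
\theta=f\tfrac{d}{dy}\in\Theta=\OO\tfrac{d}{dy}.
\]
We have $[\theta][\theta']=[\theta+\theta']$, and conjugation by any lift of
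$\sigma\in G$ sends $[\theta]$ to $[\sigma\theta]$. The matrix $1+\eps\smat abcd$
acts by $y\mapsto y+\eps(c+(d-a)y-by^2)$. So $[\theta]$ is a homography exactly
when $\theta$ lies in the first summand of
\begin{equation}\label{split}
\Theta=(k+ky+ky^2)\tfrac{d}{dy}\ \oplus\ E,\qquad
E=y^3\OO\tfrac{d}{dy}=\m\tfrac{d}{dx}.
\end{equation}
Affine maps multiply $d/dx$ by constants. Hence $E$ is stable under $G$ and is a
twist of $\m$, and $H^1(G,E)=0$ by Lemma~\ref{vanish}.

By \eqref{split}, there is a unique factorization
\[
\rho(\sigma)=[\theta_\sigma]\,h_\sigma,\qquad\theta_\sigma\in E,\quad
h_\sigma\in H(A).
\]
Since $\rho(\sigma\tau)=[\theta_\sigma+\sigma\theta_\tau]\,h_\sigma h_\tau$,
uniqueness shows that $(\theta_\sigma)$ is a cocycle. Thus
$\theta_\sigma=\sigma\theta-\theta$ for some $\theta\in E$, and
\[
[\theta]\,\rho(\sigma)\,[\theta]^{-1}
=[\theta+\theta_\sigma-\sigma\theta]\,h_\sigma=h_\sigma .
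\]
This proves smoothness, and (V) gives the second assertion.
\end{proof}

\begin{remark}
The splitting \eqref{split} comes from \cite[\S3]{CK1}, where it serves to compute
the tangent space of $D_G$. The invariant $\tr^2/\det$ and the description of
commuting homographies for odd $p$, both used below, also appear in
\cite[\S1]{BC}.
\end{remark}

It remains to study $S$. In what follows $A$ is any object of $\widehat{\CC}$.

\subsection{Case $p\geq3$}

Let $g\in\PGL_2(A)$ lift a translation $\tau_u$ with $u\neq0$. Its representatives
have invertible trace, so exactly one of them has the form $1+N$ with $\tr N=0$.
We have $N\equiv\smat0u00\bmod\m_A$. By Cayley--Hamilton, $N^2$ is the scalar
\[
\alpha(g)=1-4\det(g)/\tr(g)^2\in\m_A .
\]
The binomial formula gives $(1+N)^p=(\text{scalar})+\psi(\alpha(g))\,N$. As $N$
has an invertible entry off the diagonal,
\begin{equation}\label{orderp}
g^p=1\iff\psi(\alpha(g))=0 .
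\end{equation}

\begin{proposition}\label{odd}
Let $p\geq3$. If $L(A)\neq\emptyset$ and $p\neq0$ in $A$, then $V=\F_p$ and
$n\leq2$.
\end{proposition}

\begin{proof}
Take $\rho\in L(A)$. For $0\neq u\in V$, let $1+N_u$ be the representative of
$\rho(\tau_u)$ chosen above, and put $a=\alpha(\rho(\tau_1))$. Conjugation by
$1+N_1$ fixes $\rho(\tau_u)$ and preserves traces, so $N_u$ commutes with $N_1$.
If $v$ is the second basis vector of $A^2$, then $(v,N_1v)$ is a basis, so the
matrices commuting with $N_1$ are those of $A+AN_1$. Taking traces, we find
$N_u=c_uN_1$, where $c_u\in A$ lifts $u$. Thus $\alpha(\rho(\tau_u))=c_u^2a$.

By \eqref{orderp}, both $a$ and $c_u^2a$ are roots of $\psi$. Now $\psi$ is monic
of degree $(p-1)/2$, its other coefficients are divisible by $p$, and
$\psi(0)=p$. Eliminating the leading term gives
\[
0=\psi(c_u^2a)-c_u^{p-1}\psi(a)=p\,\bigl(1-c_u^{p-1}+ab\bigr)
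\]
for some $b\in A$. Since $p\neq0$, the last factor is not a unit. As $a\in\m_A$,
this means that $u^{p-1}=1$. Hence $V=\F_p$.

Finally, $\tau_\zeta$ is conjugate to $\tau_1$ in $G$, so $c_\zeta^2a=a$. We have
$a\neq0$, because $\psi(a)=0\neq p=\psi(0)$. So $c_\zeta^2-1$ is not a unit, and
$\zeta^2=1$.
\end{proof}

\subsection{Case $p=2$}

For any $p$, let $g\in\PGL_2(A)$ have nontrivial reduction, and let $M$ be a
representative, of trace $t$ and determinant $\delta$. Then $M^2=tM-\delta$ and
$M^3=(t^2-\delta)M-t\delta$. As $M$ is not scalar modulo $\m_A$, a multiple
$\beta M$ is scalar only for $\beta=0$. Hence
\begin{equation}\label{order23}
g^2=1\iff t=0,\qquad\qquad g^3=1\iff t^2=\delta .
\end{equation}

\begin{proposition}\label{even}
Let $p=2$. If $L(A)\neq\emptyset$ and $2\neq0$ in $A$, then $|V|\leq4$.
\end{proposition}

\begin{proof}
Take $\rho\in L(A)$, and let $M_u$ represent $\rho(\tau_u)$. If $u,v\in V$ are
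distinct and nonzero, then $M_u$, $M_v$ and $M_uM_v$ have trace zero by
\eqref{order23}. The adjugate $M\mapsto\tr M-M$ reverses products, so we get the
familiar quaternion relation $M_vM_u=-M_uM_v$.

Suppose that $u,v,w\in V$ are linearly independent over $\F_2$. Then $M_w$
anticommutes with $M_u$ and with $M_v$, so it commutes with $M_uM_v$. It also
anticommutes with $M_uM_v$, which represents $\rho(\tau_{u+v})$. Hence
$2M_uM_vM_w=0$, and so $2=0$ in $A$, a contradiction.
\end{proof}

When $p=2$ and $g$ lifts a nontrivial translation, define $\alpha(g)\in\m_A$ to be
the trace of the representative of $g$ whose lower right entry is $1$. By
\eqref{order23}, the criterion \eqref{orderp} now holds for every $p$.

\subsection{Case of the exceptional groups}

\begin{proposition}\label{exc}
If $G$ is exceptional, then $S$ is a power series ring over $W[[T]]/(\psi(T))$.
\end{proposition}

\begin{proof}
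Suppose first that $G$ is not cyclic. Choose $u\in V\setminus\F_2$ if $G=D_2$, and
put $u=0$ otherwise. Then $G$ is generated by
\[
g=\begin{pmatrix}\zeta^{-1}&1\\0&1\end{pmatrix}\quad\text{and}\quad
h=\begin{pmatrix}\zeta&u\\0&1\end{pmatrix},\qquad\text{with }gh=\tau_{1+u}\neq1 .
\]
In these generators it has the usual presentation
\[
G=\langle g,h\mid g^e=h^e=(gh)^p=1\rangle,
\]
where $e=2$ for $D_p$ and $e=3$ for $A_4$.

A lift of $g$ or $h$ to $\PGL_2(A)$ has a unique representative $\smat abc1$. By
\eqref{order23}, its $e$-th power is trivial if and only if
\[
a+1=0\quad(e=2),\qquad\qquad a^2+a+1+bc=0\quad(e=3).
\]
In both cases the lifts $b,c$ are arbitrary and determine the lift $a$ uniquely.
For $e=3$ this is Hensel's lemma, as $p=2$ and so $2a+1$ is a unit. The pairs of
lifts $(\tilde g,\tilde h)$ with $\tilde g^e=\tilde h^e=1$ are therefore
parametrized by a power series ring $B$ in four variables over $W$. By
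\eqref{orderp}, the remaining relation is a single equation:
\[
S=B/(\psi(\alpha)),\qquad\alpha=\alpha(\tilde g\tilde h)\in\m_B .
\]
Over the dual numbers $k[\eps]$, the pair $\tilde g=g$,
$\tilde h=\smat{\zeta}{u}{\eps}{1}$ satisfies $\tilde g^e=\tilde h^e=1$, and
\begin{equation}\label{test}
\tilde g\tilde h=\begin{pmatrix}1+\eps&1+u\\ \eps&1\end{pmatrix}.
\end{equation}
This matrix has trace $2+\eps$, and it has determinant $1$ when $p$ is odd. So for
every $p$ the corresponding homomorphism $B\to k[\eps]$ sends $\alpha$ to $\eps$.
Hence $\alpha\notin pB+\m_B^2$, and we can take $\alpha$ as one of the variables
of $B$.

If $G=\langle\tau_1\rangle$ is cyclic, let $B$ be the power series ring in three
variables that parametrizes all lifts $\tilde\tau$ of $\tau_1$ in $\PGL_2$. Again
$S=B/(\psi(\alpha))$, now with $\alpha=\alpha(\tilde\tau)$. The matrix
\eqref{test} with $u=0$ shows that $\alpha$ can be taken as a variable.
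\end{proof}

We can now conclude. By Proposition~\ref{smooth}, $R_G\sim S$. If $p\neq0$ in $S$,
we apply Propositions~\ref{odd} and~\ref{even} to the universal lift over $A=S$,
and \eqref{list} shows that $G$ is exceptional. This is part~a of
Theorem~\ref{local}, and Proposition~\ref{exc} gives part~b.
Theorems~\ref{local} and~\ref{main} are proved.\qed

\section{Corollary, remarks and a question}

A smooth morphism of deformation functors is surjective. So
Proposition~\ref{smooth} proves the following directly, in the coordinate of
Lemma~\ref{affine}.

\begin{corollary}
Let $G$ be as in Theorem~\ref{local}. Every lift of its action to a ring of $\CC$,
of any characteristic, is conjugate to a lift by homographies in $y$.\qed
\end{corollary}

This is the statement observed a posteriori in \cite[Remarque 2.2]{CM}, which
refers to \cite{CK2} for a direct proof in equal characteristic.

\begin{remark}
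Proposition~\ref{smooth} has a geometric explanation. By Lemma~\ref{affine}, the
local action extends to $\PP^1$, with $x=\infty$ as its only wild point. By the
local-global principle, every local lift comes from a lift of $(\PP^1,G)$, and
$\PP^1$ is rigid with automorphism group $\PGL_2$. In equal characteristic,
\cite[\S8.3]{CK1} uses this link in the opposite direction, to deduce results on
matrices from the local deformation rings.
\end{remark}

\begin{remark}
For odd $p$, the polynomial $\psi$ is Eisenstein and satisfies
$2z\,\psi(z^2)=(1+z)^p-(1-z)^p$. Its roots are the numbers
$(\xi+\xi^{-1}-2)/(\xi+\xi^{-1}+2)$, for $\xi$ a primitive $p$-th root of unity.
So $W[[T]]/(\psi)\simeq W[\xi+\xi^{-1}]$, which is the ring found for $\Z/p\Z$ in
\cite{BM} with a different parameter. When $G$ is not exceptional,
Theorem~\ref{local} identifies $R_G$ with the equicharacteristic ring $R_G/p$. As
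in \cite[Corollaire 4.1]{CM}, explicit equations can then be read from
\cite[\S4]{CK1}.
\end{remark}

\begin{remark}
The hypothesis $G_2=1$ entered only through Lemma~\ref{vanish}. Without it the
action is not homographic even over $k$. The method therefore does not address the
question, raised in \cite{Co}, whether $R(X,G)$ can have characteristic $p^m$ with
$1<m<\infty$ for more ramified actions.
\end{remark}

\end{document}
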